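\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gl}{\tilde g}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Real}{\mathop{\rm Re}}
\begin{document}
\baselineskip=18pt

\begin{center}
{\bf\LARGE Detecting Gluinos Without Seeing\\[4pt] Them Decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.3in

{\bf Abstract:} The bound and continuum states of two gluinos interfere
with ordinary gluon scattering, producing a line in the dijet spectrum at
$2m_{\gl}$. I calculate its strength at leading order, summing Coulomb
exchange to all orders. The strength does not depend on the gluino's decay
modes or hadronization, and varies by less than 20\% for widths from zero
to $0.02\,m_{\gl}$. It is about twice that of the gluinonium ground state
peak, survives for widths a hundred times larger, and is five or more times
that of the one-loop threshold cusp. A sample of $(1-6)\times10^9$ dijets per
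unit $\ln m_{jj}$ gives a $5\sigma$ statistical sensitivity for masses from
51 GeV, the present decay-independent limit, to 600 GeV. Part of this range
should be testable with data already recorded. No new mass limit is claimed.

\newpage

In 1996 Farrar \cite{farrar} showed that neutral kaon experiments could
find gluino-containing hadrons which escape missing energy and beam dump
searches. Her method applies to a $g\gl$ bound state of mass $1.3-2.2$ GeV
and lifetime between $3\times10^{-10}$ and $0.7\times10^{-5}$ s, provided an
uncalculated flux and branching fraction are not too small. The searches
were carried out and found nothing \cite{kaon}. LEP data then excluded such
gluinos however they decay, first below 6.3 GeV \cite{janot} and later below
51 GeV \cite{ks}. The problem she addressed persists at higher mass. LHC
limits exceed 1 TeV, but each assumes a range of lifetimes or a decay mode.
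A gluino decaying to three jets was found to be allowed between 51 and 76
GeV \cite{gap}, and a later search extends down to about 70 GeV
\cite{multijet}. Limits inferred from the running of $\alpha_s$ in LHC jet
data \cite{running} omit real gluinos, whose decays affect the same
observables \cite{gap}. To my knowledge 51 GeV is still the best limit free
of such assumptions.

Two signals which do not use the decay products have been proposed. The
first is the dijet peak from annihilation of the $\gl\gl$ bound state,
gluinonium \cite{onium,kauth,kats}. It is lost once the gluino's width
exceeds about $10^{-3}$ of its mass. The second is the cusp which one-loop
corrections produce at the pair threshold, studied by Ellis and Ross
\cite{er}. Both are parts of a single amplitude. I show here that at
realistic mass resolution they are the smaller parts. The largest is the
interference of QCD scattering with a gluino pair that exchanges one
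Coulomb gluon before annihilating. The main result, eq.~(\ref{W}), gives the
strength of the whole interference line. It holds for lifetimes from about
$10^{-24}$ s to infinity and contains no unknown flux or branching fraction.

Several ingredients come from earlier work. The threshold Green function
method is that of Fadin and Khoze \cite{fk}. It has been applied to open
gluino production \cite{hy} and, in the closest analog of this calculation,
to the top threshold in $gg\to\gamma\gamma$ \cite{ky}. The interference of
an isolated resonance with $gg\to gg$ was studied in ref.~\cite{martin}. I
have not found the Coulomb-summed interference for gluinos, or its strength
after smearing, in the literature. The derivation below is at leading order
in the hard coupling and the gluino velocity. The sensitivities which follow
it are estimates, resting on experimental assumptions that I will state.

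Let the gluino be a Majorana color octet of mass $m$ and width
$\Gamma_{\gl}$. Define $M=2m$, $x=\ln(\sqrt{\hat s}/M)$ and $z=\cos\theta$,
where $\theta$ is the scattering angle in the parton frame. Near threshold
the kinetic energy of the pair is $E=Mx$. The hard coupling is
$\alpha=\alpha_s(M)$ and the Coulomb coupling solves $\ab=\alpha_s(3m\ab)$,
as in ref.~\cite{kauth}. For two octets with color generators $F_1$ and
$F_2$, combined in the representation $R$, write $F_1\!\cdot\!F_2=-C_R$. Then
$C_R=3,\ \frac32,\ -1$ for the symmetric $1$, $8$, $27$. It is $\frac32$ for
the antisymmetric octet and zero for the decuplets.

I normalize amplitudes as $T={\cal M}/32\pi$, so that an elastic $S$-wave
resonance of two identical bosons has $T=i$ at its peak. The tree amplitude
for helicities $++\to++$ or $--\to--$ is
${\cal M}=8\pi\alpha\,\hat s\,(1/\hat t+P/\hat u)\,F_1\!\cdot\!F_2$, where $P$
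exchanges the colors. Its sign is fixed by the forward pole, since attraction
must give a positive amplitude. In the symmetric channels, therefore,
\begin{equation}
T_R=\frac{C_R\,\alpha}{1-z^2}.
\label{tree}
\end{equation}
The antisymmetric octet has an extra factor $z$, and $++\to--$ vanishes. The
color sum of $|T|^2$ for $++\to++$ is $18\alpha^2(3+z^2)/(1-z^2)^2$. Summing
helicities multiplies this by
$2(\hat s^4+\hat t^4+\hat u^4)/\hat s^4=(3+z^2)^2/4$, which reproduces the
usual Born result,
\begin{equation}
\sum|T|^2=\frac{9\alpha^2}{2}\,\frac{(3+z^2)^3}{(1-z^2)^2}.
\label{born}
\end{equation}
Dijet searches require a rapidity separation below some $2y$, that is
$|z|<z_0=\tanh y$. The integral of (\ref{born}) from 0 to $z_0$ is
$9\alpha^2b/2$, with
\begin{equation}
b=\frac{32z_0}{1-z_0^2}-16y+11z_0+\frac{z_0^3}{3}.
\end{equation}
I use the CMS cut $y=0.65$ \cite{cms8,cms13}, for which $z_0=0.572$ and
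$b=23.12$.

At threshold two gluons produce only color-symmetric $^1S_0$ gluino pairs
\cite{hy,kats}, and they do so from one normalized combination of $++$ and
$--$. The amplitude is that of QED with the color factor
$\frac12\{F^a,F^b\}_{cd}$. Acting on a symmetric tensor $X^{ab}$, this factor
gives $f^{ace}f^{bde}X^{ab}=-(F_1\!\cdot\!F_2\,X)^{cd}$, so its eigenvalue is
again $C_R$. Multiplying the parapositronium rate
$4\pi\alpha^2|\psi(0)|^2/m^2$ by $C_R^2$, and by $\frac12$ for identical
constituents, gives the annihilation width
$\Gamma_n=2\pi C_R^2\alpha^2|\psi_n(0)|^2/m^2$ of a level $n$. For the singlet
ground state,
\begin{equation}
\Gamma_1=\frac{243}{4}\,\alpha^2\ab^3\,m ,
\label{G1}
\end{equation}
in agreement with ref.~\cite{kauth}. Each level contributes
$\frac12\Gamma_n/(E_n-E)$ to $T$. Annihilation is a short distance process,
so continuum states enter with the same coefficient of $|\psi(0)|^2$. The sum
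over all states is
\begin{equation}
\delta T_R=\frac{\pi C_R^2\alpha^2}{m^2}\,G_R,\qquad
G_R=\langle{\bf r}=0|\Big(\frac{p^2}{m}-\frac{C_R\ab}{r}-E-i\Gamma_{\gl}\Big)^{-1}|{\bf r}=0\rangle ,
\label{dT}
\end{equation}
up to terms which are smooth at threshold.

The interference of (\ref{tree}) and (\ref{dT}) is
$2\sum_Rd_RT_R\Real\delta T_R$, where $d_R$ is the dimension of $R$. The
three symmetric channels have $d_RC_R^3=27,\ 27,\ -27$. Integrating over angle
and dividing by the Born term, the fractional change in the $gg\to gg$ rate is
\begin{equation}
\delta(x)=\frac{12\pi\alpha\,y}{b\,m^2}\,\Real\,(G_1+G_8-G_{27}).
\label{delta}
\end{equation}
Without Coulomb exchange the three Green functions are equal and the $27$
cancels the $8$. The first Coulomb correction carries another factor of
$C_R$, so in that term all three channels add. This is one reason the
one-loop cusp underestimates the effect.

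To turn (\ref{delta}) into an observable we must allow for the resolution
and for the unknown smooth background. Take the response in $x$ to be a
Gaussian of width $\Delta$. (On a spectrum falling as a power, smearing also
displaces the line by a known amount, which I absorb in the origin of $x$.)
Let $n(x)$ be the measured spectrum divided by a smooth model of it. I assume
that, without the line, $\ln n$ is a cubic polynomial within a few $\Delta$
of $x=0$. Its four coefficients are arbitrary, matching the number of
background parameters in ref.~\cite{cms13}. They all drop out of the standard
derivative-of-Gaussian filter
\begin{equation}
S=\int dx\,h(x)\ln n(x),\qquad
h=\frac{4\sqrt2}{3}\Big(\frac{x^4}{\Delta^4}-\frac{6x^2}{\Delta^2}+3\Big)e^{-x^2/2\Delta^2}.
\label{filter}
\end{equation}
If a fraction $f$ of the events are $gg\to gg$, the interference contributes
$fW_{gg}$ to $S$. By Parseval's theorem,
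\begin{equation}
W_{gg}=\frac{\int_0^\infty dk\,k^4e^{-\Delta^2k^2}\Real\tilde\delta(k)}
{\int_0^\infty dk\,k^4e^{-\Delta^2k^2}},\qquad
\tilde\delta(k)=\int dx\,e^{-ikx}\delta(x).
\label{avg}
\end{equation}
The normalization is such that a narrow peak at $x=0$ gives its area. Thus
$W_{gg}$ is the area of the narrow resonance which would produce the same
signal. For comparison, the singlet ground state is a Breit--Wigner of unit
height and area $\pi\Gamma_1/2M$. When $\Gamma_{\gl}\ll\Gamma_1$ its strength
is
\begin{equation}
W_1=\frac{\pi\Gamma_1}{2M}\,\frac{2z_0}{9\alpha^2b}
=\frac{27\pi z_0}{8b}\,\ab^3=0.262\,\ab^3 .
\label{W1}
\end{equation}
This reproduces eq.~(16) of ref.~\cite{kauth}, which checks the relative
normalization of (\ref{born}) and (\ref{dT}).

The average (\ref{avg}) can be done analytically. First set
$\Gamma_{\gl}=0$ and let $\kappa=\sqrt{-2x-i0}$. Apart from a constant, the
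Coulomb Green function is \cite{fk,voloshin}
\begin{align}
G_R&=-\frac{m^2}{4\pi}\Big\{\kappa+C_R\ab\Big[\ln\kappa
+\Psi\Big(1-\frac{C_R\ab}{2\kappa}\Big)\Big]\Big\}\nonumber\\
&=\frac{m^2}{2\pi}\sum_{j\ge0}\zeta(j)\Big(\frac{C_R\ab}{2}\Big)^j\kappa^{1-j}
+{\rm const}.
\label{green}
\end{align}
Here $\Psi$ is the digamma function and $j$ counts Coulomb exchanges. The
$j=1$ term stands for the logarithm obtained as $j\to1$. The series converges
for $|x|>C_R^2\ab^2/8$. Since $G_R$ is analytic in the upper half plane, the
Fourier contour can be raised into this region and the series transformed
term by term. The bound state poles are thereby fully included. We need only
\[
\int dx\,e^{-ikx}(-x-i0)^{-p}=2\pi\,\theta(k)\,e^{i\pi p/2}\,\frac{k^{p-1}}{\Gamma(p)},
\]
with $p=(j-1)/2$. For $j=0,1$ this is read as a distribution, whose
ambiguity at $k=0$ is removed by the factor $k^4$ in (\ref{avg}). The
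transform of $G_R^*$ vanishes for $k>0$, so there
\begin{equation}
\int dx\,e^{-ikx}\Real G_R=\frac{m^2}{\sqrt2\,k^{3/2}}\sum_{j\ge0}
\frac{\zeta(j)\,e^{i\pi(j-1)/4}}{\Gamma(\frac{j-1}{2})}
\Big(C_R\ab\sqrt{k/8}\Big)^j ,
\label{ft}
\end{equation}
where $\zeta(j)/\Gamma(\frac{j-1}{2})\to\frac12$ at $j=1$. This is the
real-time form of the series used by Voloshin in $\Upsilon$ sum rules
\cite{voloshin}. The average of $(\Delta k)^{(j-3)/2}$ in (\ref{avg}) is
$\Gamma(\frac{j+7}{4})/\Gamma(\frac52)$. Defining
$\xi=3\ab/\sqrt{8\Delta}$, we obtain
\begin{equation}
W_{gg}=3\sqrt{\frac\pi2}\;\frac{y}{b}\;\alpha\,\Delta^{3/2}\,
\big[J(\xi)+J(\xi/2)-J(-\xi/3)\big],
\label{Wgg}
\end{equation}
where $J$ is the entire function
\begin{align}
J(\xi)&=\frac{16}{3}\sum_{j\ge0}\zeta(j)\,
\frac{\Gamma(\frac{j+7}{4})}{\Gamma(\frac{j-1}{2})}\,
\cos\frac{(j-1)\pi}{4}\;\xi^j\nonumber\\
&=0.489+2.667\xi+3.965\xi^2-7.41\xi^4-11.06\xi^5-7.36\xi^6+\dots
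\end{align}
The bracket in (\ref{Wgg}) is therefore
\begin{equation}
J_{gg}(\xi)=0.489+4.889\xi+4.516\xi^2-7.78\xi^4-11.45\xi^5-7.46\xi^6+\dots,
\label{Jgg}
\end{equation}
and the omitted terms total less than 0.02 for $\xi\le0.45$. The first term
is the one-loop cusp. In the cases of interest $\xi=0.32-0.41$ and
$J_{gg}=2.4-2.9$, five to six times larger. About two thirds of it comes from
single Coulomb exchange.

The variable $t=k/M$ is the time between creation and annihilation of the
pair. Eq.~(\ref{avg}) selects $k\approx1.5/\Delta$, so $ct$ is only 0.02 fm
even for $m=51$ GeV and $\Delta=0.15$. Confinement has no time to act, as
usual for a smeared threshold \cite{pqw}. The result thus does not depend on
the spectrum of $R$-hadrons or on the fate of the colored bound states. The
annihilation widths change it by less than 1\%, since
$\Gamma_1t/2<0.01$.

The gluino's own width enters through $x\to x+i\Gamma_{\gl}/M$, which
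multiplies (\ref{ft}) by $e^{-k\Gamma_{\gl}/M}$. The $j$th term of
(\ref{Jgg}) acquires a factor $D_j$, the mean of this exponential with weight
$k^{(j+5)/2}e^{-\Delta^2k^2}$. Raising $j$ moves the weight to larger $k$, so
$D_j$ decreases with $j$. The positive terms displayed in (\ref{Jgg}) have
$D_j\ge D_2$ and the negative ones have $D_j\le D_2$. Their sum is thus at
least $D_2$ times its value at zero width. For $j=2$ the mean of $\Delta k$ is
$\Gamma(\frac{11}4)/\Gamma(\frac94)=1.42$. By Jensen's inequality, to the
accuracy of (\ref{Jgg}),
\begin{equation}
W_{gg}(\Gamma_{\gl})\ \ge\ W_{gg}(0)\,
\exp\Big(-\frac{0.71\,\Gamma_{\gl}}{m\,\Delta}\Big).
\label{width}
\end{equation}
The interference keeps half its strength up to $\Gamma_{\gl}\approx0.1\,m$. The
gluinonium peak is instead multiplied by
$\Gamma_1/(\Gamma_1+2\Gamma_{\gl})$. For the masses considered here it is
halved already at $\Gamma_{\gl}=(3-14)\times10^{-4}\,m$.

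The term $|\delta T_R|^2$ can only strengthen the line. Away from the poles
it is of higher order in $\alpha$. Each pole gives a Breit--Wigner centered at
some $x_n$ with $|x_n|\le9\ab^2/8<0.2\Delta$. Its transform has real part
proportional to $e^{-ak}\cos kx_n$ with $a>0$. Now
$\cos kx_n\ge1-k^2x_n^2/2$, and damping can only lower the mean of $k^2$ from
$5/2\Delta^2$, so the contribution to (\ref{avg}) is positive. For a
long-lived gluino the singlet and octet peaks together add between $W_1$ and
$\frac54\zeta(3)W_1=1.5\,W_1$, depending on how the higher levels decay. I
leave them out except where stated.

There is one negative contribution. The gluino vacuum polarization
multiplies the $s$-channel amplitude for $q\bar q\to q'\bar q'$ by $1-\Pi$.
Near threshold $\Pi=3\pi\alpha G_8/m^2$, normalized by its free absorptive
part $3\alpha v/4$ at gluino velocity $v$.\footnote{I take the squarks to be
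heavy. Exchange of degenerate squarks multiplies the threshold rate for
$q\bar q\to\gl\gl$ by $(m_{\tilde q}^2-m^2)^2/(m_{\tilde q}^2+m^2)^2\le1$
\cite{bhsz}, so this is the unfavorable case. Eq.~(\ref{delta}) does not
involve squarks.} With five final flavors, the averaged $|{\cal M}|^2$ changes
by
\[
-2(4\pi\alpha)^2\Real\Pi\,\Big[\frac{10}{9}(1+z^2)+\frac{2}{27}\frac{(1+z)^2}{1-z}\Big],
\]
where the second term is interference with the $t$ channel. The bracket
integrates over $|z|<z_0$ to $b_q=1.540$. The corresponding integral for
$gg\to gg$, including the factor $\frac12$ for identical gluons, is
$\frac98b\,(4\pi\alpha)^2$. Let $\ell$ be the ratio of $q\bar q$ to $gg$
luminosities. Then $-(4b_q/9y)\,\ell\,G_8=-1.053\,\ell\,G_8$ must be added to
the Green functions in (\ref{delta}).

Quark jets are measured better than gluon jets, with a resolution of about
$\frac34\Delta$ \cite{cms13}. For this term the numerator of (\ref{avg})
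therefore has $\Delta$ replaced by
$\Delta_e=\Delta\sqrt{(1+9/16)/2}=0.884\Delta$. That supplies a factor
$(\Delta/\Delta_e)^{7/2}=1.54$ and turns $\xi/2$ into $0.53\xi$. The net
strength of the line is
\begin{equation}
W=0.1057\;\alpha\,\Delta^{3/2}\,\big[J_{gg}(\xi)-1.62\,\ell\,J(0.53\xi)\big].
\label{W}
\end{equation}

We can now estimate how many events are needed. Suppose there are $N$ events
per unit $x$, taken as constant across the filter. The Poisson variance of $S$
is then $N^{-1}\int h^2dx=70\sqrt\pi\,\Delta/3N$, so the expected significance
is
\begin{equation}
Z=fW\sqrt{\frac{N}{41.4\,\Delta}} .
\label{Z}
\end{equation}
For integrated luminosity ${\cal L}$ we have $N={\cal L}\sigma_B/f$. From
(\ref{born}), the accepted $gg\to gg$ cross section per unit $x$ is
\begin{equation}
\sigma_B=\frac{9b}{\pi}\,\frac{\alpha^2C_{gg}}{s},\qquad
C_{gg}=\frac{\pi^2}{8}\int\frac{du}{u}\,g(u)\,g\Big(\frac{M^2}{us}\Big).
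\end{equation}
The product $W\sigma_B$ is the quantity to compare with a limit on cross
section times branching fraction times acceptance.

Table 1 collects the numbers. For $M=750$ GeV, ref.~\cite{lumi} gives
$C_{gg}=2137$ at $\sqrt s=13$ TeV and 174 at 8 TeV. Its quark luminosities
correspond to $\ell=0.24$ and 0.42. I interpolate between these two values of
$M/\sqrt s$ by power laws. At lower masses, where gluons are more dominant, I
keep $\ell=0.24$. The resolution is interpolated between the CMS values for
gluon pairs, 14.0\% at 0.6 TeV and 8.2\% at 1.8 TeV \cite{cms13}, and is
assumed to be 15\% at lower masses. I assume $f=\frac14$ throughout, which is
pessimistic for light gluinos.

\begin{table}[t]
\centering\small
\begin{tabular}{cccccccrrcc}
\hline
$\sqrt s$&$m$&$\alpha$&$\ab$&$\Delta$&$\ell$&$\xi$&$10^4W$&$10^4W_1$&$N_5/10^9$&$\sigma_B$\\
(TeV)&(GeV)&&&&&&&&&(nb)\\
\hline
13& 51&0.116 &0.150&0.15 &0.24&0.411&17.0&8.8&0.9&--\\
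13&100&0.106 &0.135&0.15 &0.24&0.370&14.5&6.4&1.2&--\\
13&200&0.0975&0.122&0.15 &0.24&0.334&12.3&4.8&1.6&--\\
13&375&0.0911&0.112&0.125&0.24&0.336& 8.8&3.7&2.7&2.71\\
13&500&0.0885&0.109&0.11 &0.33&0.349& 6.7&3.4&4.0&0.58\\
13&600&0.0869&0.106&0.10 &0.41&0.356& 5.4&3.1&5.7&0.22\\
\hline
8&250&0.0951&0.118&0.15&0.26&0.323&11.5&4.3&1.9&5.15\\
8&300&0.0933&0.116&0.14&0.32&0.329& 9.7&4.1&2.4&1.93\\
8&350&0.0918&0.113&0.13&0.38&0.332& 8.2&3.8&3.2&0.84\\
\hline
\end{tabular}
\caption{Strength $W$ of the interference line and $W_1$ of the ground state
peak, for a narrow gluino. $N_5$ is the number of dijets per unit
$\ln m_{jj}$ giving $Z=5$ from $W$ alone. It scales as $1/f^2$.}
\end{table}

In every row $W$ is 1.7 to 2.7 times $W_1$. For a long-lived gluino the line
adds to the peaks. Even if all the peaks are counted, it reduces the number of
events needed by a factor of 5 to 8. For $\Gamma_{\gl}=0.02\,m$, less than 7\%
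of the ground state peak remains. In contrast, (\ref{width}) shows that more
than 80\% of $W$ remains, even if the negative term is left undamped.

The 8 TeV CMS search \cite{cms8}, with 18.8 fb$^{-1}$, provides a test of
these estimates. Its observed 95\% limits on narrow $gg$ resonances at 500,
600 and 700 GeV are 11, 3.7 and 1.5 pb. Setting $Z=1.96$ in (\ref{Z}) predicts
5.1, 3.0 and 1.9 pb. My idealized analysis is therefore good to about a factor
of two, and is optimistic near the lower end of the fitted spectrum. At these
masses the ground state peak gives 2.2, 0.79 and 0.32 pb, a fifth of the
limits. The line gives 5.9, 1.9 and 0.69 pb.\footnote{Ref.~\cite{cms8} quotes
a width of 11\% at 500 GeV without distinguishing quarks from gluons. Using it
in place of 15\% would lower $W$ by 30\%.} A long-lived gluino of $250-350$
GeV thus reaches about 70\% of the limits from that sample.

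The 117 fb$^{-1}$ analyzed at 13 TeV \cite{cms13} are considerably more
powerful. For $m=375$ GeV they give $N=1.3\times10^9$ and $Z=3.4$ from the
line alone. For a long-lived gluino this becomes 4.9, whereas the ground state
peak alone gives 1.4. The line reaches $Z=2$ up to $m\approx440$ GeV. With
3000 fb$^{-1}$ and the same performance, it gives $Z=6.5$ at 500 GeV and 3.4
at 600 GeV. The ATLAS trigger-level search \cite{atlas} extends down to dijet
masses of 375 GeV, and so could test gluino masses down to about 200 GeV.

For $51<m<200$ GeV, which includes the open window of ref.~\cite{gap}, the
difficulty lies in recording and calibrating the events. Even if $\sigma_B$
grew only as $M^{-3}$ below 750 GeV, 200 pb$^{-1}$ without prescaling would
supply $N_5$ at $m=51$ GeV. The line there has a relative height of about
$fW/\sqrt{2\pi}\Delta\approx10^{-3}$. Trigger-level analyses are already
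sensitive to relative amplitudes of $10^{-4}-10^{-3}$ at higher mass
\cite{atlas}. Whether this can be done with 50 GeV jets has to be
established by the experiments.

Three things are needed before these estimates can become a mass limit.
First, the line shape must be fitted to the data with the true detector
response, including its radiative tail. Second, the corrections to
(\ref{delta}) of relative order $\alpha_s$ and $1/k\sim0.1$ should be
calculated. The known higher order corrections increase the peak by 70\% or
more \cite{kauth}. Those to the interference are unknown and could change the
ratio $W/W_1$, so I have compared the two at the same order. Third, I have
counted jets from the decay of real gluino pairs as part of the smooth
background. They do not affect the amplitude (\ref{dT}). If they had structure
of their own near $2m$, however, they would have to be fitted or removed by
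requiring a clean two-jet event. The same is true of a search for the
gluinonium peak.

The calculation carries over to other colored fermions. For a Dirac gluino
$W$ and $W_1$ are both doubled. For a quark the annihilation factor $C_R^2/2$
becomes $\frac23$ in the singlet and $\frac5{24}$ in the octet, while the
Coulomb coefficients become $\frac43$ and $-\frac16$. The bracket in
(\ref{Wgg}) is then $[4J(4\xi/9)+5J(-\xi/18)]/27\approx0.23$. The top quark
therefore produces a line in $gg\to gg$ near 345 GeV with about a tenth of
the gluino strength, which should be included in the background when that
region is searched.

\end{document}
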